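\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}

\begin{document}

\title[Integrability of relative Rota-Baxter Lie algebras]
{A short proof of the integrability criteria for relative Rota-Baxter Lie algebras}
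\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the three criteria of Jiang, Sheng and Zhu for the integrability of a relative Rota-Baxter Lie algebra, which are stated in terms of double Lie groups, matched pairs of Lie groups and a factorization map. We show that each criterion says that one and the same $1$-cocycle is bijective. The proof uses only the inverse function theorem and the correspondence between Lie groups and Lie algebras. As a supplement, we show that surjectivity of the cocycle is enough, and we recover the classification of integrable operators on the nonabelian $2$-dimensional Lie algebra from one determinant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rota-Baxter operators go back to the work of Baxter in probability \cite{Bax}. On a Lie algebra, an operator of weight $1$ amounts to a solution of the modified Yang-Baxter equation, which underlies the factorization method of Semenov-Tian-Shansky \cite{STS}. Guo, Lang and Sheng defined Rota-Baxter operators on Lie groups \cite{GLS}. Jiang, Sheng and Zhu extended the definition to the relative case, and proved that every relative Rota-Baxter operator on a Lie algebra can be integrated locally \cite{JSZ1}.

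Global integration may fail. The main result of \cite{JSZ2} consists of three necessary and sufficient conditions for it: the subgroup generated by the graph of the operator is part of a double Lie group \cite[Theorem 2.8]{JSZ2}; an associated matched pair of Lie algebras is integrable \cite[Theorem 2.18]{JSZ2}; and, for the adjoint action, a factorization map $J$ is invertible \cite[Theorem 2.24]{JSZ2}. Most of the work there goes into the second condition. Explicit actions are checked against the matched pair axioms, first for Lie algebras and then for Lie groups, and the two sets of actions are compared by computing mixed second derivatives \cite[Propositions 2.15--2.17]{JSZ2}. These calculations rely on further results from \cite{JSZ1}. For the third condition, the integrating operator is constructed and verified a second time.

In this paper, we derive all three conditions from one map. Whether or not $B:\h\to\g$ is integrable, the inclusion of its graph into $\g\ltimes\h$ integrates to a homomorphism $(\beta,\pi):E\to G\ltimes H$ of simply connected Lie groups. The operator $B$ is integrable exactly when the cocycle $\pi$ is bijective. The multiplication map that governs the matched pair is $(g,a)\mapsto(\beta(a)g,\pi(a))$, and the map $J$ is $\pi$ itself. In this way the matched pair calculations reduce to one Lie bracket and the associative law, no second derivative is taken, and the integrating operator is constructed only once. No result of \cite{JSZ1,JSZ2} is used, and the proof of the criteria needs neither quotient manifolds nor covering spaces.

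The ingredients have several precedents. Inverting the projection of the graph is the method of \cite[Theorem 5.3]{JSZ1} and \cite[Theorem 2.8]{JSZ2}. Our Propositions \ref{pro:key} and \ref{pro:graph} condense that argument into a form which serves all three criteria; the larger saving is in the second and third. The passage from an exact factorization to a matched pair is classical \cite{LuW,Maj,Tak}, and Lang and Sheng related Rota-Baxter Lie groups to matched pairs and to the map $J$ \cite{LS}. Bijective cocycles and simply transitive affine actions are standard tools for skew braces \cite{GV}, left-symmetric algebras \cite{Kim} and post-Lie algebras \cite{BDV}. More recently, Damele and Loi deduced from the homogeneous space theorem that a regular Lie subgroup of the affine group is a closed graph \cite[Section 2.1]{DL}, Bai, Guo and Wang described Rota-Baxter operators on algebraic groups by exact complements \cite[Proposition 2.2]{BGW}, and Der\'e and Origlia characterized simply transitive affine actions by the differentials of their orbit maps \cite[Theorem 3.1]{DO}. Our contribution is the reduction of the three criteria to the single map $\pi$.

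Section \ref{sec:main} contains the complete proof of the three criteria. The other two sections are supplements on which that proof does not depend. In Section \ref{sec:trans}, we weaken bijectivity to surjectivity. In Section \ref{sec:ex}, we treat two examples, one of which answers a question from \cite{JSZ2}.

\section{Integration of the graph of a relative Rota-Baxter operator}\label{sec:main}

All Lie algebras are real and finite-dimensional, and simply connected groups are understood to be connected. We write $e$ for the unit of any group and $f_*$ for the differential of $f$ at $e$. We use two standard facts \cite[Chapters 19 and 20]{Lee}.
\begin{itemize}
\item[(L1)] If $L,L'$ are Lie groups and $L$ is simply connected, every homomorphism between their Lie algebras is the differential of a unique homomorphism $L\to L'$. If $L'$ is also simply connected, isomorphisms integrate to isomorphisms.
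\item[(L2)] Every subalgebra of the Lie algebra of a Lie group is the Lie algebra of a unique connected (immersed) Lie subgroup.
\end{itemize}

Let $\phi:\g\to\Der(\h)$ be an action of a Lie algebra $\g$ on a Lie algebra $\h$. Let $G,H$ be the corresponding simply connected Lie groups and $\Phi:G\to\Aut(H)$ the integrated action.

\begin{defi}[\cite{GLS,JSZ1,JSZ2}]
A linear map $B:\h\to\g$ is a \emph{relative Rota-Baxter operator} (of weight $1$) if
\begin{equation}\label{eq:rb}
[Bu,Bv]=B\big(\phi(Bu)v-\phi(Bv)u+[u,v]\big),\quad\forall u,v\in\h.
\end{equation}
A smooth map $\cB:H\to G$ \emph{integrates} $B$ if $\cB_*=B$ and
\begin{equation}\label{eq:RB}
\cB(h)\cB(k)=\cB\big(h\,\Phi(\cB(h))k\big),\quad\forall h,k\in H.
\end{equation}
If such a map exists, $B$ is called \emph{integrable}. Note that \eqref{eq:RB} with $h=k=e$ forces $\cB(e)=e$. When $\h=\g$ and $\phi=\ad$, the word ``relative'' is dropped.
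\end{defi}

Fix a relative Rota-Baxter operator $B$. The simply connected Lie group $T=G\ltimes_\Phi H$ and its Lie algebra $\ft=\g\ltimes_\phi\h$ have the operations
\begin{align*}
(g,h)(g',h')&=(gg',\,h\,\Phi(g)h'),\\
[(x,u),(y,v)]&=([x,y],\,\phi(x)v-\phi(y)u+[u,v]).
\end{align*}
We identify $G$ with $G\times\{e\}$ and $\g$ with $\g\times 0$. Equation \eqref{eq:rb} says that the graph
\[
\fd=Gr(B)=\{(Bu,u)\mid u\in\h\}
\]
is a subalgebra of $\ft$, and $\ft=\g\oplus\fd$ as vector spaces. Let $D\subseteq T$ be the connected Lie subgroup with Lie algebra $\fd$, and let $E$ be the simply connected Lie group with Lie algebra $\fd$. By (L1), the inclusion $\fd\subseteq\ft$ integrates to a homomorphism
\[
\iota=(\beta,\pi):E\to T,\qquad \beta:E\to G,\quad \pi:E\to H.
\]

\subsection{Integrability via a bijective cocycle}

The first proposition applies both to $\iota$ and to the inclusion $D\to T$.

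\begin{pro}\label{pro:key}
Let $(p,q):L\to T$ be a homomorphism of Lie groups whose differential is an isomorphism onto $\fd$. Then $q:L\to H$ is a local diffeomorphism. If $q$ is bijective, then it is a diffeomorphism and $\cB=p\circ q^{-1}$ integrates $B$.
\end{pro}

\begin{proof}
The hypotheses say that $q_*$ is invertible, $p_*=Bq_*$, and
\[
p(ab)=p(a)p(b),\qquad q(ab)=q(a)\,\Phi(p(a))q(b),\quad\forall a,b\in L.
\]
The map $h\mapsto q(a)\Phi(p(a))h$ is a diffeomorphism of $H$. Hence, differentiating the second identity in $b$ at $e$, we see that the differential of $q$ is invertible at every $a$. By the inverse function theorem, $q$ is a local diffeomorphism. If $q$ is bijective, then $q^{-1}$ is smooth and $\cB_*=p_*q_*^{-1}=B$. For $h=q(a)$ and $k=q(b)$,
\[
\cB(h)\cB(k)=p(ab)=\cB(q(ab))=\cB\big(h\,\Phi(\cB(h))k\big).\qedhere
\]
\end{proof}

\begin{pro}\label{pro:graph}
If $\cB$ integrates $B$, then $D=\{(\cB(h),h)\mid h\in H\}$, and $\iota$ is an isomorphism from $E$ onto $D$.
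\end{pro}

\begin{proof}
By \eqref{eq:RB}, the graph of $\cB$ is closed under products. It is closed under inverses, since for $k=\Phi(\cB(h))^{-1}(h^{-1})$ we have $(\cB(h),h)(\cB(k),k)=(\cB(e),e)=(e,e)$. It is also an embedded submanifold diffeomorphic to $H$, with tangent space $\fd$ at the unit. So it is a simply connected Lie subgroup with Lie algebra $\fd$. The two assertions now follow from (L2) and (L1).
\end{proof}

\begin{thm}\label{thm:pi}
The operator $B$ is integrable if and only if $\pi:E\to H$ is bijective. In that case $\pi$ is a diffeomorphism and $\beta\circ\pi^{-1}$ integrates $B$.
\end{thm}

\begin{proof}
If $\pi$ is bijective, apply Proposition \ref{pro:key} to $\iota$. If $B$ is integrable, then by Proposition \ref{pro:graph} the map $\iota$ is a bijection onto a graph over $H$, so its second component $\pi$ is bijective.
\end{proof}

\subsection{Integrability via the double Lie group}

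\begin{defi}[\cite{LuW}]
A \emph{double Lie group} $(L,L_1,L_2)$ is a Lie group $L$ with two closed Lie subgroups such that $L_1L_2=L$ and $L_1\cap L_2=\{e\}$.
\end{defi}

\begin{thm}[{\cite[Theorem 2.8]{JSZ2}}]\label{thm:double}
The operator $B$ is integrable if and only if $(T,D,G)$ is a double Lie group.
\end{thm}

\begin{proof}
The conditions $DG=T$ and $D\cap G=\{e\}$ say that $D$ meets every left coset of $G$ exactly once. These cosets are the sets $G\times\{h\}$, so the conditions say that the projection $D\to H$ is bijective. If they hold, Proposition \ref{pro:key}, applied to $D\to T$, shows that $B$ is integrable. Conversely, if $B$ is integrable, then $D$ is the graph of a smooth map on $H$ by Proposition \ref{pro:graph}. So $D$ projects bijectively to $H$, and it is closed, as is $G$.
\end{proof}

\subsection{Integrability via the matched pair}

\begin{defi}[\cite{Maj,Tak}]
Given linear maps $\rho:\g\to\gl(\fd)$ and $\mu:\fd\to\gl(\g)$, extend the brackets of $\g$ and $\fd$ to a skew-symmetric bracket on $\g\oplus\fd$ by
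\[
[x,\xi]=\rho(x)\xi-\mu(\xi)x,\quad\forall x\in\g,\ \xi\in\fd.
\]
Then $(\g,\fd;\rho,\mu)$ is a \emph{matched pair of Lie algebras} if the result is a Lie algebra, denoted by $\g\bowtie\fd$. (The two components of the Jacobi identity on $\g\times\g\times\fd$ and on $\g\times\fd\times\fd$ are the four usual axioms.)

A \emph{matched pair of Lie groups} on $(G,E)$ consists of a smooth left action $g\la a$ of $G$ on the manifold $E$ and a smooth right action $g\ra a$ of $E$ on the manifold $G$ such that
\begin{equation}\label{eq:mp}
g\la(ab)=(g\la a)\big((g\ra a)\la b\big),\qquad
(g'g)\ra a=\big(g'\ra(g\la a)\big)(g\ra a).
\end{equation}
Its Lie group $G\bowtie E$ is the manifold $G\times E$ with the product
\begin{equation}\label{eq:bowtie}
(g,a)(g',b)=\big((g\ra b)g',\,a(g\la b)\big).
\end{equation}
Both factors are subgroups, and $(g,a)=(e,a)(g,e)$. The matched pair $(\g,\fd;\rho,\mu)$ is \emph{integrable} if $\g\bowtie\fd$ is the Lie algebra of such a group $G\bowtie E$.
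\end{defi}

For $x\in\g$ and $\xi=(Bv,v)\in\fd$, put, as in \cite{JSZ2},
\[
\bar\phi(x)\xi=(B\phi(x)v,\,\phi(x)v),\qquad
\bar\theta(\xi)x=B\phi(x)v+[Bv,x].
\]
In the Lie algebra $\ft=\g\oplus\fd$ we have
\[
[x,\xi]=([x,Bv],\,\phi(x)v)=\bar\phi(x)\xi-\bar\theta(\xi)x.
\]
Thus $(\g,\fd;\bar\phi,\bar\theta)$ is a matched pair, and $\kappa(x,\xi)=x+\xi$ is an isomorphism $\g\bowtie\fd\to\ft$.

\begin{thm}[{\cite[Theorem 2.18]{JSZ2}}]\label{thm:matched}
The operator $B$ is integrable if and only if the matched pair $(\g,\fd;\bar\phi,\bar\theta)$ is integrable.
\end{thm}

\begin{proof}
Consider the multiplication map
\begin{equation}\label{eq:m}
m:G\times E\to T,\qquad m(g,a)=\iota(a)\,g=(\beta(a)g,\,\pi(a)).
\end{equation}
Its differential at the unit is $\kappa$. It is the composite of the diffeomorphism $(g,a)\mapsto(\beta(a)g,a)$ with $\Id\times\pi$. So by Theorem \ref{thm:pi}, $B$ is integrable if and only if $m$ is a diffeomorphism.

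Suppose that the matched pair is integrable. By (L1), $\kappa$ integrates to an isomorphism $K:G\bowtie E\to T$, whose restrictions to the two factors are the inclusion of $G$ and $\iota$. Since $(g,a)=(e,a)(g,e)$, we get $K=m$. Hence $m$ is a diffeomorphism.

Conversely, suppose that $m$ is a diffeomorphism, and identify $E$ with $\iota(E)$. Every element of $T$ is then uniquely a product $ag$ with $a\in E$ and $g\in G$, and the factors depend smoothly on it. Define smooth maps $\la$ and $\ra$ by
\[
ga=(g\la a)(g\ra a),\qquad g\la a\in E,\quad g\ra a\in G.
\]
Then $e\la a=a$, $g\ra e=g$, and associativity in $T$ gives
\begin{align*}
g(ab)&=(g\la a)\big((g\ra a)\la b\big)\cdot\big((g\ra a)\ra b\big),\\
(g'g)a&=\big(g'\la(g\la a)\big)\cdot\big(g'\ra(g\la a)\big)(g\ra a).
\end{align*}
By uniqueness of the factors, $\la$ and $\ra$ are actions satisfying \eqref{eq:mp}. Comparing $(ag)(bg')=a(g\la b)\cdot(g\ra b)g'$ with \eqref{eq:bowtie}, we see that $m:G\bowtie E\to T$ is an isomorphism of Lie groups. So the Lie bracket of $G\bowtie E$ is the pullback of that of $\ft$ by $m_*=\kappa$, which is the bracket of $\g\bowtie\fd$.
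\end{proof}

\begin{rmk}
The explicit actions of \cite[Proposition 2.17]{JSZ2} can now be read off. For $a=(\cB(h),h)$ we have $ga=(g\cB(h),\Phi(g)h)$, so \eqref{eq:m} gives
\[
g\la a=\big(\cB(\Phi(g)h),\Phi(g)h\big),\qquad g\ra a=\cB(\Phi(g)h)^{-1}g\,\cB(h).
\]
\end{rmk}

\subsection{Integrability via the factorization map}

Let $\h=\g$ and $\phi=\ad$, so that $\Phi(g)h=ghg^{-1}$. Then $(g,h)\mapsto g$ and $(g,h)\mapsto hg$ are homomorphisms $T\to G$. Their differentials restrict to the Lie algebra homomorphisms
\[
f_\pm:\fd\to\g,\qquad f_-(Bx,x)=Bx,\quad f_+(Bx,x)=Bx+x.
\]
Let $F_\pm:E\to G$ be the homomorphisms integrating $f_\pm$, and put $J(a)=F_+(a)F_-(a)^{-1}$.

\begin{thm}[{\cite[Theorem 2.24]{JSZ2}}]\label{thm:J}
A Rota-Baxter operator $B:\g\to\g$ is integrable if and only if $J:E\to G$ is bijective, and this holds if and only if $J$ is a diffeomorphism.
\end{thm}

\begin{proof}
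The composites of $\iota$ with the two homomorphisms $T\to G$ have differentials $f_-$ and $f_+$. By (L1), $F_-(a)=\beta(a)$ and $F_+(a)=\pi(a)\beta(a)$. Hence $J=\pi$, and Theorem \ref{thm:pi} applies.
\end{proof}

This completes the proof of the three criteria.

\section{Integration and transitive actions}\label{sec:trans}

In this section, we sharpen the criteria by the usual arguments for affine actions with an open orbit; compare \cite{Kim} and especially \cite[Theorem 3.1]{DO}. Let $B:\h\to\g$ again be any relative Rota-Baxter operator. Through $\iota$, the group $E$ permutes the cosets $G\times\{h\}$. So it acts on $H$ by
\[
a\cdot h=\pi(a)\,\Phi(\beta(a))h,
\]
and $\pi$ is the orbit map of $e$.

\begin{thm}\label{thm:onto}
The operator $B$ is integrable if and only if $\pi$ is surjective, that is, if and only if $DG=T$.
\end{thm}

\begin{proof}
Since $D=\iota(E)$, equation \eqref{eq:m} gives $DG=G\times\pi(E)$. By Theorem \ref{thm:pi}, it remains to show that a surjective $\pi$ is injective. The fibres of $\pi$ are the left cosets of the stabilizer $S$ of $e$. By Proposition \ref{pro:key}, each point of $E$ lies in an open set $U$ which $\pi$ maps diffeomorphically onto an open set. Then $\pi^{-1}(\pi(U))$ is the disjoint union of the sets $Us$, $s\in S$, each mapped diffeomorphically onto $\pi(U)$. So a surjective $\pi$ is a covering map. It is injective because $E$ is connected and $H$ is simply connected.
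\end{proof}

The next statement is \cite[Corollary 2.19]{JSZ2}, where it is deduced from Majid's integration theorem for matched pairs \cite{Maj}.

\begin{cor}
If $E$ or $G$ is compact, then $B$ is integrable.
\end{cor}

\begin{proof}
The orbit $\pi(E)$ is open and $H$ is connected, so it suffices to show that $\pi(E)$ is closed. This is clear if $E$ is compact. If $G$ is compact, extend a $G$-invariant inner product on $\h$ to a left invariant Riemannian metric on $H$. Then $E$ acts by isometries. So $\pi(E)$ contains a ball of one fixed radius around each of its points, and is therefore closed.
\end{proof}

For the adjoint action, the criterion of \cite[Theorem 3.1]{DO} takes the following form. For algebraic groups, the necessity of the condition is in \cite[Proposition 2.5]{BGW}.

\begin{cor}\label{cor:det}
A Rota-Baxter operator $B:\g\to\g$ is integrable if and only if $\Id+B-\Ad_gB$ is invertible for every $g\in G$.
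\end{cor}

\begin{proof}
Here $a\cdot g=F_+(a)\,g\,F_-(a)^{-1}$. After right translation by $g^{-1}$, the differential of $a\mapsto a\cdot g$ at $e$ is $(Bx,x)\mapsto x+Bx-\Ad_gBx$. If it is invertible for all $g$, then all orbits are open. There is then only one orbit, and Theorem \ref{thm:onto} applies. Conversely, if $B$ is integrable, write $g=\pi(b)$. Then $a\mapsto a\cdot g=\pi(ab)$ is a diffeomorphism, so its differential is invertible.
\end{proof}

\section{Examples}\label{sec:ex}

We first recover the classification in \cite[Example 4.3]{JSZ2}, which was obtained there by computing $D$ in seven cases.

\begin{ex}
Let $\g$ have the basis
$e_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$e_2=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
so that $[e_1,e_2]=2e_2$. The group $G$ consists of the matrices
$g=\left(\begin{smallmatrix}s&t\\0&1/s\end{smallmatrix}\right)$ with $s>0$ and $t\in\R$, and
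\[
\Ad_ge_1=e_1-2st\,e_2,\qquad \Ad_ge_2=s^2e_2.
\]
For a Rota-Baxter operator given by $Be_j=b_{1j}e_1+b_{2j}e_2$, we get
\[
\det(\Id+B-\Ad_gB)=1+2st\,b_{12}+(1-s^2)b_{22}.
\]
If $b_{12}\neq0$, this vanishes at $s=1$, $t=-1/(2b_{12})$. If $b_{12}=0$, then \eqref{eq:rb} reduces to $b_{22}(b_{22}+1)=0$, and the determinant is $1$ or $s^2$. By Corollary \ref{cor:det}, $B$ is integrable if and only if $b_{12}=0$.
\end{ex}

Whether every invertible relative Rota-Baxter operator is integrable was left open in \cite[Remark 2.25]{JSZ2}. The standard incomplete affine structure on the line (see \cite[Section 2]{DO}) gives a negative answer.

\begin{ex}
Let $\g=\h=\R$, $\phi(x)u=xu$ and $B=\Id$. Both sides of \eqref{eq:rb} vanish, so $B$ is an invertible relative Rota-Baxter operator. We have $\Phi(g)h=\exp(g)h$ and $\iota(t)=(t,\exp(t)-1)$. Thus $\pi(t)=\exp(t)-1$ is not surjective, and $B$ is not integrable by Theorem \ref{thm:pi}.
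\end{ex}

\begin{thebibliography}{99}

\bibitem{BGW} C. Bai, L. Guo and C. Wang, Rota-Baxter operators on algebraic groups: algebraization, cocycles, and moduli, arXiv:2611.39114.

\bibitem{Bax} G. Baxter, An analytic problem whose solution follows from a simple algebraic identity, \emph{Pacific J. Math.} 10 (1960), 731--742.

\bibitem{BDV} D. Burde, K. Dekimpe and K. Vercammen, Affine actions on Lie groups and post-Lie algebra structures, arXiv:1109.0251.

\bibitem{DL} M. Damele and A. Loi, Structural and rigidity properties of Lie skew braces, arXiv:2507.06214.

\bibitem{DO} J. Der\'e and M. Origlia, Complete post-Lie algebra structures for general $c$-step nilpotent Lie algebras, arXiv:2612.06089.

\bibitem{GV} L. Guarnieri and L. Vendramin, Skew braces and the Yang-Baxter equation, \emph{Math. Comp.} 86 (2017), 2519--2534.

\bibitem{GLS} L. Guo, H. Lang and Y. Sheng, Integration and geometrization of Rota-Baxter Lie algebras, \emph{Adv. Math.} 387 (2021), 107834.

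\bibitem{JSZ1} J. Jiang, Y. Sheng and C. Zhu, Lie theory and cohomology of relative Rota-Baxter operators, arXiv:2108.02627.

\bibitem{JSZ2} J. Jiang, Y. Sheng and C. Zhu, On the integration of relative Rota-Baxter Lie algebras, arXiv:2410.23547.

\bibitem{Kim} H. Kim, Complete left-invariant affine structures on nilpotent Lie groups, \emph{J. Differential Geom.} 24 (1986), 373--394.

\bibitem{LS} H. Lang and Y. Sheng, Factorizable Lie bialgebras, quadratic Rota-Baxter Lie algebras and Rota-Baxter Lie bialgebras, arXiv:2112.07902.

\bibitem{Lee} J. M. Lee, \emph{Introduction to Smooth Manifolds}, second edition, Graduate Texts in Mathematics 218, Springer, 2013.

\bibitem{LuW} J.-H. Lu and A. Weinstein, Poisson Lie groups, dressing transformations, and Bruhat decompositions, \emph{J. Differential Geom.} 31 (1990), 501--526.

\bibitem{Maj} S. Majid, Matched pairs of Lie groups associated to solutions of the Yang-Baxter equations, \emph{Pacific J. Math.} 141 (1990), 311--332.

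\bibitem{STS} M. A. Semenov-Tian-Shansky, What is a classical $r$-matrix?, \emph{Funct. Anal. Appl.} 17 (1983), 259--272.

\bibitem{Tak} M. Takeuchi, Matched pairs of groups and bismash products of Hopf algebras, \emph{Comm. Algebra} 9 (1981), 841--882.

\end{thebibliography}

\end{document}
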